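# The global clustering coefficient of hyperbolic random graphs: exact asymptotics for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candellero and Fountoulakis proved that the global clustering coefficient of the hyperbolic random graph tends to a positive constant in one parameter region, and to zero in the rest of the range they studied. We find its exact order and its rescaled limit law for every value of the parameters, including all critical lines. Where the limit is positive, we also find the fluctuations, which are stable or Gaussian.

## 1. Introduction

### 1.1 The model

Consider the graph $\mathcal G=\mathcal G(N;\zeta,\alpha,\beta,\nu)$ of Krioukov et al. [1]. After multiplying lengths by $\zeta$, it depends on $\alpha$ and $\zeta$ only through $a=\alpha/\zeta$.

Put $n=N/\nu$ and $R=2\log n$. Take $N$ independent points $(r_i,\theta_i)$ in the hyperbolic plane of curvature $-1$. The angle is uniform, and the radius independently has density $a\sinh(ar)/(\cosh aR-1)$ on $[0,R]$. Points at distance $d_{ij}$ are joined, independently, with probability $f(e^{(d_{ij}-R)/2})$, where
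$$f(x)=\frac1{1+x^\beta}.$$
We also allow $\beta=\infty$, the *disc model*, where $f=\mathbf 1_{[0,1)}$. The parameters are fixed and $N\to\infty$.

Let $T$ be the number of triangles and $\Lambda$ the number of *wedges* (paths with two edges, not necessarily induced). The global clustering coefficient is $C_2=3T/\Lambda$, with $0/0=0$.

### 1.2 Previous results

* Candellero and Fountoulakis [2] treat $a>1/2$ and $\beta<\infty$. They prove that $C_2\to L>0$ in probability if $a,\beta>1$, and that $C_2\to0$ otherwise. For $\beta>1$ they conjecture a transition in the triangle probability at $a=2/3$.
* The strongest later result on $C_2$ that I know is due to Hirsch, Owada and Tong [3], for the Poissonised disc model. They prove stable limits for $\Lambda$ when $a\in(1/2,2)\setminus\{1\}$. For $3/4<a<1$ they prove a stable limit for $T$ and a second-order limit theorem for $C_2$ with random centring. In the same model, Owada and Yogeshwaran [4] prove a central limit theorem for $\Lambda$ when $a>2$.
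* Michielan and Stegehuis [5] study clique counts in the related geometric inhomogeneous random graphs, in the range corresponding to $\beta>1$ and $1/2<a<1$. They obtain triangle asymptotics on both sides of $a=2/3$.
* For $\beta\le1$, van der Kolk, Serrano and Boguñá [6] compute the scaling of the mean *local* clustering in a differently normalised model. Yao [7] analyses the threshold $2/3$ for expected triangle counts in an unweighted long-range graph on the circle.

Reciprocal stable limits for clustering in non-geometric models appear in [8].

### 1.3 Results

Put
$$q=\min(a,\beta),\qquad b=\min(\beta,1),\qquad u=\min\Big(1,\frac1{2a}\Big),\qquad \delta=\mathbf 1_{\{\beta=1\}}.$$
Let $W\ge1$, $Z>0$ and $\Theta$ be independent, with $P(W>w)=w^{-2a}$, $P(Z>x)=f(x)$, and $\Theta$ a uniform angle. Then
$$EW^s=\frac{2a}{2a-s}\quad(s<2a),\qquad EZ^s=\frac{\pi s/\beta}{\sin(\pi s/\beta)}\quad(0<s<\beta),$$
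and $Z=1$ if $\beta=\infty$. Using independent copies, set $Y_{ij}=Z_{ij}W_iW_j$ and $Y=(Y_{12},Y_{13},Y_{23})$.

**The triangle scale.** Let $A(y)$ be the area of $\{(x,x'):|x|<y_1,\ |x'|<y_2,\ |x-x'|<y_3\}$. This function is symmetric, and equals $4y_1y_2-(y_1+y_2-y_3)_+^2$ when $y_3$ is the largest coordinate. Put
$$\Phi(q)=\frac{8^q\,\Gamma(1-3q/2)}{\Gamma(1-q/2)^3},\qquad
K=\begin{cases}4(EZ^a)^3,&a<\beta,\\ (a/(a-\beta))^3,&a>\beta.\end{cases}$$
Define $p_n$ as follows.

| Range | $p_n$ |
|---|---|
| $q>2/3$ | $\pi^{-2}\,E A(Y)\,n^{-2}$ |
| $q=2/3,\ a\ne\beta$ | $8K\,\Gamma(2/3)^{-3}\,n^{-2}\log n$ |
| $q<2/3,\ a\ne\beta$ | $K\Phi(q)\,n^{-3q}$ |
| $a=\beta<2/3$ | $2a^3\big(1-4(1-u)^3\big)\Phi(a)\,n^{-3a}\log^3n$ |
| $a=\beta=2/3$ | $\frac76\,\Gamma(2/3)^{-3}\,n^{-2}\log^4n$ |

**The wedge scale.** For $2a>b$ let $\kappa=c_\beta EW^b$, where
$$c_\beta=\frac2\pi EZ\ \ (\beta>1),\qquad c_1=\frac2\pi,\qquad c_\beta=\frac{\Gamma((1-\beta)/2)}{\sqrt\pi\,\Gamma(1-\beta/2)}\ \ (\beta<1)$$
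are the edge constants of [9]. Put
$$H(r)=P(\cosh r-\sinh r\cos\Theta<Z^2W^2).$$
Let $\mathcal P$ be a Poisson process on $(0,\infty)$ with intensity $\nu\sinh(r/2)\,dr$. Define $\ell_n$ and a random variable $V$ as follows.

| Case | Range | $\ell_n$ | $V$ |
|---|---|---|---|
| A | $a>b$ | $\frac a{a-b}\kappa^2n^{-2b}(\log n)^{2\delta}$ | $1$ |
| B | $a=b,\ \beta\ne1$ | $2au\,\kappa^2n^{-2b}\log n$ | $1$ |
| B′ | $a=\beta=1$ | $\frac7{12}\kappa^2n^{-2}\log^3n$ | $1$ |
| C | $\frac12<a<b$ | $\kappa^2N^{b/a-1}n^{-2b}((1-u)\log n)^{2\delta}$ | $Ee^{-tV}=e^{-\Gamma(1-a/b)t^{a/b}}$ |
| D | $a=\frac12<b$ | $1/N$ | $\sum_{r\in\mathcal P}H(r)^2$ |
| E | $a<\min(\frac12,b)$ | $2a\,n^{-2a}\int_0^\infty H(r)^2\sinh(ar)\,dr$ | $1$ |

**Theorem 1.** *For all $a,\nu>0$ and $\beta\in(0,\infty]$, the constants above are positive and finite, $0<V<\infty$ almost surely, and*
$$\frac{6T}{N^3p_n}\xrightarrow{P}1,\qquad \frac{2\Lambda}{N^3\ell_n}\Rightarrow V,\qquad\text{and hence}\qquad \frac{\ell_n}{p_n}\,C_2\Rightarrow\frac1V .$$
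*Moreover,*
$$\frac{T}{ET}\xrightarrow{P}\begin{cases}1-4\big(1-\frac1{2a}\big)^3,&\frac12<a=\beta<\frac23,\\[2pt] 63/64,&a=\beta=\frac23,\\[2pt] 1,&\text{otherwise.}\end{cases}$$

For example, when $\beta>1$ the order of $C_2$ is:

| $a\le\frac12$ | $\frac12<a<\frac23$ | $a=\frac23$ | $\frac23<a<1$ | $a=1$ | $a>1$ |
|---|---|---|---|---|---|
| $N^{-a}$ | $N^{3-3a-1/a}$ | $N^{-1/2}\log N$ | $N^{1-1/a}$ | $1/\log N$ | $1$ |

When $a>1$ it is:

| $\beta<\frac23$ | $\beta=\frac23$ | $\frac23<\beta<1$ | $\beta=1$ | $\beta>1$ |
|---|---|---|---|---|
| $N^{-\beta}$ | $N^{-2/3}\log N$ | $N^{2\beta-2}$ | $1/\log^2N$ | $1$ |

For $a,\beta>1$, the ratio $p_n/\ell_n$ is the constant $L$ of [2]. In this region we go one order further.

**Theorem 2.** *Let $a>1$ and $1<\beta\le\infty$, and put $L_N=3ET/E\Lambda$. Then $L_N\to L$, and the following hold.*

1. *If $a<2$, then $N^{1-1/a}(C_2-L_N)\Rightarrow-\frac{a-1}aL\,S_a$, where*
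$$Ee^{itS_a}=\exp\int_0^\infty(e^{itx}-1-itx)\,ax^{-a-1}dx.$$
2. *If $a=2$, then $\sqrt{N/\log N}\,(C_2-L_N)\Rightarrow\mathcal N(0,L^2/4)$.*
3. *If $a>2$, then $\sqrt N\,(C_2-L_N)\Rightarrow\mathcal N(0,s^2)$ for some $0<s<\infty$.*

**What is new.** Theorem 1 replaces every zero limit in [2] by an exact scale and a limit law, and removes the restriction $a>1/2$. To my knowledge, no sharp rate for $C_2$ had been proved for any finite $\beta$.

For $\beta>1$ and $a\in(1/2,1)\setminus\{2/3\}$, the orders are those suggested by [3, 5]. For $\beta=\infty$ and $3/4<a<1$, the paper [3] gives second-order information that we do not reprove. The following go beyond those works:

* the ranges $\beta\le1$ and $a\le1/2$, and all critical lines;
* the closed forms for the triangle constants when $q\le2/3$;
* the concentration of $T$ at a proper fraction of its mean on a segment of parameters;
* the fluctuations of $C_2$ throughout the region where its limit is positive.

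**Tools.** We use the classical limit theorems for i.i.d. sums [11, Ch. XVII] and Dyson's integral [10, §1]. For three independent uniform angles and $g>-1/3$, the latter states that
$$E\prod_{i<j}|e^{i\theta_i}-e^{i\theta_j}|^{2g}=\frac{\Gamma(1+3g)}{\Gamma(1+g)^3}.\tag{1}$$
The comparison with a product-weight kernel in Section 2 is a standard idea, going back to [1]. Throughout, $C$ denotes constants independent of $N$, and "whp" means with probability tending to one.

## 2. Weights and degrees

Put
$$X_i=ne^{-r_i/2},\qquad \sigma_{ij}=\Big|\sin\frac{\theta_i-\theta_j}2\Big|,\qquad \rho_{ij}=e^{(d_{ij}-R)/2}.$$
We realise $\mathcal G$ by joining $i$ and $j$ when $\rho_{ij}<Z_{ij}$. The *weight* $X_i$ has density
$$2aw^{-2a-1}\,\frac{1-(w/n)^{4a}}{(1-n^{-2a})^2},\qquad 1\le w\le n.\tag{2}$$
This is at most $1+O(n^{-2a})$ times the density of $W$. The ratio of the two densities tends to $1$ uniformly on $[1,M]$ whenever $M=o(n)$.

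The variables $\sigma_{ij}$ along the edges of a forest are independent, and
$$P(\sigma_{ij}<y)=\tfrac2\pi\arcsin(\min(y,1))\le y.\tag{3}$$

The hyperbolic law of cosines can be written as
$$\cosh d=\sigma^2\cosh(r+r')+(1-\sigma^2)\cosh(r-r').$$
Concavity of $x+\sqrt{x^2-1}$ gives $e^d\ge\sigma^2e^{r+r'}$. Also $e^d\le2\cosh d\le\sigma^2e^{r+r'}+2e^{|r-r'|}$. Therefore
$$\frac{n\sigma_{ij}}{X_iX_j}\le\rho_{ij}\le\frac{n\sigma_{ij}}{X_iX_j}+\frac{2\max(X_i,X_j)}n.\tag{4}$$

For $\varepsilon>0$ we have $x+y\le\max\{(1+\varepsilon)x,(1+1/\varepsilon)y\}$, so $f(x+y)\ge f((1+\varepsilon)x)\,f((1+1/\varepsilon)y)$. Since $f(0+)=1$, it follows that, uniformly for $X_i,X_j\le M=o(n)$,
$$f(\rho_{ij})\ge(1-o(1))\,f\Big(\frac{(1+\varepsilon)n\sigma_{ij}}{X_iX_j}\Big).\tag{5}$$

Let $h_n(w)=P(1\sim2\mid X_1=w)$. By rotation invariance, conditioning also on $\theta_1$ does not change this probability. For $0<y\le1$ put $\psi(y)=y^b(\log(e/y))^\delta$.

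**Lemma 3.**

(a) *If $0<s<\min(2a,b)$, then $h_n(w)\le C(w/n)^s$.*

(b) *If $2a>b$, then $h_n(w)\le C\psi(w/n)\le Cw^b\psi(1/n)$ on $[1,n]$. Also $h_n(w)\sim\kappa\psi(w/n)$ uniformly on $[1,M]$ whenever $M=o(n)$.*

(c) *For fixed $r>0$, $h_n(ne^{-r/2})\to H(r)$.*

*Proof.* Write $\sigma=\sigma_{12}$ and $J(y)=P(\sigma<yZ)=Ef(\sigma/y)$. By (2) and (4),
$$h_n(w)\le(1+o(1))\,EJ(wW/n).$$
Part (a) follows by Markov's inequality, because $E(ZW/\sigma)^s<\infty$.

For (b), we claim that $J(y)\sim c_\beta\psi(y)$ as $y\to0$, and that $J(yw')\le Cw'^{\,b}\psi(y)$ for $y\le1\le w'$.

* If $\beta>1$, this follows from (3), $EZ<\infty$ and dominated convergence.
* If $\beta<1$, then $y^{-\beta}f(\sigma/y)$ increases to $\sigma^{-\beta}$ as $y\downarrow0$, and $E\sigma^{-\beta}=c_\beta$.
* If $\beta=1$, then $J(y)=\frac2\pi\int_0^{\pi/2}\frac{y\,d\phi}{y+\sin\phi}\sim\frac2\pi y\log\frac1y$, and $J(yw')\le w'J(y)$.

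Dominated convergence gives $EJ(yW)\sim\kappa\psi(y)$, and the upper bounds follow. For fixed $\omega$ and $\varepsilon$, (2) and (5) give
$$h_n(w)\ge(1-o(1))\,E\Big[J\Big(\frac{wW}{(1+\varepsilon)n}\Big);W\le\omega\Big]$$
uniformly on $[1,M]$. Let $n\to\infty$, then $\omega\to\infty$ and $\varepsilon\to0$.

For (c), fix $r_1=r$, $X_2=w'$ and the relative angle $\theta$. The law of cosines gives $\rho_{12}^2\to(\cosh r-\sinh r\cos\theta)/w'^2$. Apply (2) and dominated convergence. ∎

We will use the cutoffs
$$M_-=n^u/\log n,\qquad M_+=n^u\log n.$$
By the definition of $u$ and a union bound,
$$M_-=o(n),\qquad M_-^{2a}=o(N),\qquad \max_iX_i\le M_+\ \text{ whp}.\tag{6}$$

## 3. Triangles

We integrate out the weights before the angles. The joint tail of $Y$ factorises asymptotically, and the remaining angular integral is Dyson's.

### 3.1 The joint tail of $Y$

Let $e$ range over $\{12,13,23\}$ and write $\Pi y=\prod_ey_e$. For $1\le M\le\infty$ define the symmetric function
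$$G_M(y)=P\big(Y_e>y_e\text{ for all }e,\ \max_{i\le3}W_i\le M\big).$$
If $a\ne\beta$, put $m=0$ and $k(v)=K$. If $a=\beta$, put $m=3$ and $k(v)=2a^3(1-4(1-v)_+^3)$.

**Lemma 4.** *For $t\ge1$ and $x\in(0,1]^3$,*
$$G_M(tx)\le Ct^{-3q}\log^m(2+t)\,(\Pi x)^{-q}.\tag{7}$$
*Suppose that $t\to\infty$, $x\to x^0\in(0,1]^3$ and $\log M/\log t\to v\in(0,\infty]$, where $v>1/2$ if $a\le\beta$. Then*
$$G_M(tx)\sim k(v)\,t^{-3q}(\log t)^m\,(\Pi x^0)^{-q}.\tag{8}$$

*Proof.* Write $y=tx$.

*Case $\beta<a$.* We have
$$(\Pi y)^\beta G_M(y)=E\Big[\prod_{ij}y_{ij}^\beta f\Big(\frac{y_{ij}}{W_iW_j}\Big);\ \max_iW_i\le M\Big].$$
The integrand is bounded by $(W_1W_2W_3)^{2\beta}$ and converges to it. This variable has mean $K$.

*Case $a<\beta$.* Substitute $z_{ij}=y_{ij}/(w_iw_j)$ in the integral over the weights. In logarithmic coordinates this map has determinant of modulus $2$, so
$$(\Pi y)^aG_M(y)=4a^3\int_\Omega\prod_ez_e^{a-1}f(z_e)\,dz,$$
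where $\Omega$ is the set on which all $w_i\in[1,M]$. For fixed $z$, each $w_i$ is of order $\sqrt t$, so $\mathbf 1_\Omega\to1$ pointwise. Since $a\int_0^\infty z^{a-1}f(z)\,dz=EZ^a$, the right side is at most $K$ and converges to $K$.

*Case $a=\beta$.* Use the identity $y^af(y/s)=s^af(s/y)$ to get
$$(\Pi y)^aG_M(y)=8a^3\int_{[1,M]^3}\prod_{ij}f\Big(\frac{w_iw_j}{y_{ij}}\Big)\prod_i\frac{dw_i}{w_i}.$$
This increases with $t$, so we may assume $t\ge2$. With $w_i=t^{\eta_i}$ it becomes
$$8a^3(\log t)^3\int_{[0,\log M/\log t]^3}\prod_{ij}f\big(t^{\eta_i+\eta_j-1}/x_{ij}\big)\,d\eta .$$
Assigning the three edges to distinct endpoints bounds the integrand by $\prod_i\min(1,2^{-a(\eta_i-1)})$. This is integrable on $[0,\infty)^3$, which proves (7).

By dominated convergence, the integral tends to the volume of $\{\eta\in[0,v]^3:\eta_i+\eta_j<1\text{ for }i\ne j\}$. At most one coordinate can exceed $1/2$, so this volume is
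$$\frac18+3\int_{1/2}^{\min(v,1)}(1-s)^2ds=\frac14-(1-v)_+^3.\qquad∎$$

### 3.2 The angular integral

Write $\sigma=(\sigma_{12},\sigma_{13},\sigma_{23})$ and $P^*(n,M)=EG_M(n\sigma)$.

**Lemma 5.** *Let $n\to\infty$ through the reals, and let $\log M/\log n\to v\in[u,\infty]$. Then $P^*(n,M)\sim p_n(v)$, where*
$$p_n(v)=\begin{cases}\pi^{-2}EA(Y)\,n^{-2},&q>2/3,\\[2pt] k(v)\Phi(q)\,n^{-3q}\log^mn,&q<2/3,\\[2pt] 8\,\Gamma(2/3)^{-3}\Big(\int_0^1s^mk(v/s)\,ds\Big)n^{-2}\log^{m+1}n,&q=2/3.\end{cases}$$

*Proof.* We may write $\sigma=(|\sin\phi|,|\sin\phi'|,|\sin(\phi-\phi')|)$, with $(\phi,\phi')$ uniform on $[-\pi/2,\pi/2]^2$.

*Case $q>2/3$.* Rescaling the angles by $n$ gives
$$n^2P(n\sigma_e<Y_e\text{ for all }e\mid Y)\to\pi^{-2}A(Y).$$
By (3), the left side is at most $\min_{e\ne e'}Y_eY_{e'}\le(\Pi Y)^{2/3}$. This bound has mean $(EZ^{2/3})^3(EW^{4/3})^3<\infty$, so dominated convergence applies.

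In the other two cases, $a\le\beta$ implies $a\le2/3$ and hence $v\ge3/4$. Thus Lemma 4 is available.

*Case $q<2/3$.* By (1), $E(\Pi\sigma)^{-q}=\Phi(q)<\infty$. Apply (7), (8) and dominated convergence.

*Case $q=2/3$.* Put $\tau=\max(|\phi|,|\phi'|,|\phi-\phi'|)$. Two coordinates of $\sigma$ vanish together only at $\phi=\phi'=0$. Hence $(\Pi\sigma)^{-2/3}$ is integrable on $\{\tau>1\}$, and by (7) this region contributes $O(n^{-2}\log^mn)$. The region $\{\tau<1/n\}$ contributes $O(n^{-2})$.

The remaining region consists of six sectors. In each, $(|\phi|,|\phi'|,|\phi-\phi'|)$ is a permutation of $\tau(z,1-z,1)$ with $0<z<1$, and the area element is $\tau\,d\tau\,dz$. Put
$$\tau=n^{s-1},\qquad x=\tau^{-1}\big(\sin(\tau z),\ \sin(\tau(1-z)),\ \sin\tau\big).$$
Then
$$\frac{n^2P^*(n,M)}{\log^{m+1}n}=\frac6{\pi^2}\int_0^1\!\!\int_0^1\frac{n^{2s}G_M(n^sx)}{\log^mn}\,dz\,ds+o(1).$$
By (7), the integrand is at most $C(z(1-z))^{-2/3}$. By (8), it converges to $s^mk(v/s)(z(1-z))^{-2/3}$. Finally, the reflection formula gives
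$$\frac6{\pi^2}\int_0^1(z(1-z))^{-2/3}dz=\frac{6\,\Gamma(1/3)^2}{\pi^2\,\Gamma(2/3)}=\frac8{\Gamma(2/3)^3}.\qquad∎$$

At $a=\beta=2/3$ we have $u=3/4$ and
$$\int_0^1s^3k(u/s)\,ds=\frac{16}{27}\Big(\frac14-\frac1{256}\Big)=\frac7{48}.$$
Thus $p_n(u)=p_n$ in all cases. Also $p_n(\infty)=p_n(1)$, and $p_n(u)/p_n(1)$ equals the limit of $T/ET$ claimed in Theorem 1.

### 3.3 Proof of the assertions about $T$

Let $P(n,M)$ be the probability that $1,2,3$ form a triangle in $\mathcal G$ and all have weight at most $M$. By (2) and (4),
$$P(n,M)\le(1+o(1))P^*(n,M).$$
If $M=o(n)$, then (2) and (5) give, for each $\varepsilon>0$,
$$P(n,M)\ge(1-o(1))P^*((1+\varepsilon)n,M).$$
Lemma 5 and monotonicity in $M$ now yield
$$P(n,M_-)\sim P(n,M_+)\sim p_n.$$
Using instead $M=n/\log n$ and $M=\infty$ yields $ET\sim N^3p_n(1)/6$.

Let $T_\pm$ count the triangles whose weights are all at most $M_\pm$. Then $T=T_+$ whp and $E(T_+-T_-)=o(N^3p_n)$. It remains to prove that $\operatorname{Var}T_-=o(N^6p_n^2)$.

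Disjoint triples are independent, and identical triples contribute $O(N^3p_n)$. For triples sharing two vertices, the fourth vertex must be adjacent to a given shared vertex. By Lemma 3(a), these pairs contribute at most
$$CN^4p_n\sup_{w\le M_-}h_n(w)=o(N^4p_n).$$
Both contributions are $o(N^6p_n^2)$, since $N^2p_n$ is bounded away from zero.

For triples sharing one vertex, put $\Delta(w)=P(n\sigma_e<Y_e\text{ for all }e\mid W_1=w)$. This function is nondecreasing, so
$$\Delta(M_-)\,M_-^{-2a}\le P^*(n,\infty)=O(p_n).$$
By (6), $\Delta(M_-)=o(Np_n)$. Given the position of the shared vertex, the two triangle events are independent. By (2) and (4), each has conditional probability at most $C\Delta(M_-)$. These pairs therefore contribute $O(N^5p_n)\cdot o(Np_n)$, as required. ∎

## 4. Wedges

Put $Q=\sum_ih_n(X_i)^2$, a sum of i.i.d. terms.

**Lemma 6.** *In all cases, $Q/(N\ell_n)\Rightarrow V$.*

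*Proof. Cases A, B and B′.* By (2) and Lemma 3(b),
$$E[h_n(X_1)^2;X_1\le M_-]\sim\kappa^2\int_1^{M_-}\psi(w/n)^2\,2aw^{-2a-1}dw\sim\ell_n.$$
In case A the last step is dominated convergence. In cases B and B′, substitute $w=n^s$. The constant in B′ is $2\int_0^{1/2}(1-s)^2ds=7/12$.

Weights between $M_-$ and $M_+$ add at most
$$C\psi(1/n)^2\int_{M_-}^{M_+}w^{2b-2a-1}dw=o(\ell_n)$$
to this expectation. By (6) and Markov's inequality, we may therefore discard all terms with $X_i>M_-$. Each remaining term is at most $CM_-^{2b}\psi(1/n)^2$, which is $o(N\ell_n)$ by (6) because $b\le a$. Their sum thus has variance $o(N^2\ell_n^2)$, which proves the claim.

In the other cases we use Laplace transforms. For $t>0$,
$$Ee^{-tQ/(N\ell_n)}=(1-\Xi_n/N)^N,\qquad \Xi_n=N\,E\big[1-e^{-th_n(X_1)^2/(N\ell_n)}\big].$$

*Case C.* Substitute $w=N^{1/(2a)}y$. By Lemma 3(b), $h_n(w)^2/(N\ell_n)$ converges to $y^{2b}$ and is at most $Cy^{2b}$. Since $a<b$, dominated convergence gives
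$$\Xi_n\to\int_0^\infty(1-e^{-ty^{2b}})\,2ay^{-2a-1}dy=\Gamma(1-a/b)\,t^{a/b}.$$

*Cases D and E.* The radial density is $(1+o(1))\,2an^{-2a}\sinh(ar)$, uniformly on $[0,R]$. Choose $s$ with $a<s<\min(2a,b)$. By Lemma 3(a) and (c), $h_n(ne^{-r/2})^2$ is at most $Ce^{-sr}$ and converges to $H(r)^2$. In particular, $\int_0^\infty H(r)^2\sinh(ar)\,dr<\infty$.

In case D, dominated convergence gives
$$\Xi_n\to\nu\int_0^\infty\big(1-e^{-tH(r)^2}\big)\sinh(r/2)\,dr,$$
which is the Laplace exponent of $V$. This $V$ has finite mean. It is positive because $H>0$ and $\mathcal P$ is almost surely infinite. In case E we have $N\ell_n\to\infty$, and dominated convergence gives $\Xi_n\to t$. ∎

We now pass from $Q$ to $\Lambda$. Given $X_i$, the degree $D_i$ is binomial with mean $\lambda_i=(N-1)h_n(X_i)$. Its central moment of order $2j$ is at most $C_j(1+\lambda_i)^j$. Hence $\chi_i=|D_i(D_i-1)-\lambda_i^2|$ satisfies
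$$E[\chi_i^4\mid X_i]\le C(1+\lambda_i^2)^3.$$
For any fixed $\varepsilon>0$,
$$\chi_i\le\varepsilon(1+\lambda_i^2)+\frac{\chi_i^4}{\varepsilon^3(1+\lambda_i^2)^3},$$
and the last term has bounded mean. Since $2\Lambda=\sum_iD_i(D_i-1)$, summing gives
$$|2\Lambda-(N-1)^2Q|\le\varepsilon N^2Q+O_P(N).$$

Unless both $a>1$ and $\beta>1$, we have $N^2\ell_n\to\infty$, and Lemma 6 gives $2\Lambda/(N^3\ell_n)\Rightarrow V$. For $a,\beta>1$, the next section shows that $E\Lambda\sim N^3\ell_n/2$ and $\Lambda-E\Lambda=o_P(N)$. This will complete the proof of Theorem 1.

## 5. Fluctuations

Assume from now on that $a,\beta>1$. Put
$$\gamma=\frac{\nu^2\kappa^2}2,\qquad \mu(w)=\binom{N-1}2h_n(w)^2,$$
with $\mu(w)=0$ for $w>n$. By Lemma 3(b),
$$\mu(w)\le Cw^2,\qquad \mu(w)\sim\gamma w^2\ \text{ uniformly on }[1,M_+].\tag{9}$$
Therefore
$$E\Lambda=NE\mu(X_1)\sim\frac{a}{a-1}\gamma N=\frac{N^3\ell_n}2.$$
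Together with Section 3.3, this gives $L_N\to L$. Define $U=3T-L_N\Lambda$. Then $EU=0$, and $C_2-L_N=U/\Lambda$ whenever $\Lambda>0$.

For a graph $F$ on specified vertices, let $|F|$ be its number of vertices and let $I_F$ be the indicator of $F\subset\mathcal G$. If $S\subset F$ is a forest with $j$ edges, then (3), (4) and $EZ<\infty$ give
$$E[I_F\mid X_1,\dots,X_N]\le(C/N)^j\prod_iX_i^{\deg_S(i)}.\tag{10}$$
The union of two intersecting triangles has a spanning path, and $EX_1^2$ is bounded. So (10) gives
$$\operatorname{Var}T=O(N).\tag{11}$$

### 5.1 The case $1<a\le2$

Let $B=N^{1/a}$ if $a<2$, and $B=\sqrt{N\log N}$ if $a=2$. Write $M=M_+$, so that $M^2/B\to\infty$.

**Step 1: $\Lambda=\sum_i\mu(X_i)+o_P(B)$.** By (6), the difference $\Lambda-\sum_i\mu(X_i)$ is whp equal to $\sum_F\xi_F$. Here $F$ ranges over all possible wedges, and for a wedge with centre $i$,
$$\xi_F=\big(I_F-h_n(X_i)^2\big)\mathbf 1_{\{X_i\le M\}}.$$
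This variable has mean zero given the position of $i$. Hence $E\xi_F\xi_{F'}=0$ if $F$ and $F'$ are disjoint or share only a common centre. For any other pair, with centres $i$ and $i'$,
$$E\xi_F\xi_{F'}\le E\big[I_{F\cup F'}+h_n(X_i)^2h_n(X_{i'})^2;\ X_i,X_{i'}\le M\big].$$

Put $m_3=E[X_1^3;X_1\le M]$. In a spanning tree of such a union, all degrees are at most $2$, except possibly one degree $3$ at a centre. By (10), the first terms sum to $O(Nm_3)$.

The second terms with $i\ne i'$ sum to $O(N^5\cdot N^{-4})$. If $i=i'$, then $|F\cup F'|\le4$, so these terms sum to $O(E[X_1^4;X_1\le M])=O(Mm_3)$. Altogether,
$$E\Big(\sum_F\xi_F\Big)^2=O(Nm_3).$$
This is $O(N)$ if $a>3/2$, and at most $N^{3/(2a)+o(1)}$ otherwise. In both cases it is $o(B^2)$.

**Step 2: reduction to Pareto variables.** By (2), the total variation distance between $X_1$ and $W$ is $O(n^{-2a})$. We may therefore couple the weights with i.i.d. copies $W_i$ so that whp $X_i=W_i$ for all $i\le N$. Since $\mu\le N^2$ and $3-2a<1/a$, we also have
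$$N\,|E\mu(X_1)-E\mu(W)|=O(N^{3-2a})=o(B).$$

Put $g_N(w)=\mu(w)-\gamma w^2$. By (9),
$$NE[g_N(W)^2;W^2\le B]=o\big(NE[W^4;W^2\le B]\big)=o(B^2),$$
$$NE[|g_N(W)|;W^2>B]\le o(NB^{1-a})+CNM^{2-2a}=o(B).$$
Thus $\sum_i(g_N(W_i)-Eg_N(W))=o_P(B)$. Combining this with Step 1,
$$\Lambda-E\Lambda=\gamma\sum_{i=1}^N(W_i^2-EW^2)+o_P(B).$$

We have $P(W^2>x)=x^{-a}$ for $x\ge1$. By the classical limit theorems, $B^{-1}\sum_i(W_i^2-EW^2)\Rightarrow S_a$, where $S_2$ denotes a standard normal variable. In particular, $\Lambda-E\Lambda=o_P(N)$.

By (11), $T-ET=o_P(B)$, so $U/B\Rightarrow-L\gamma S_a$. Dividing by $\Lambda/N\xrightarrow{P}\gamma a/(a-1)$ proves parts 1 and 2 of Theorem 2.

### 5.2 The case $a>2$

Now $EW^4<\infty$, so (10) gives $\operatorname{Var}\Lambda=O(N)$. In particular, $\Lambda-E\Lambda=o_P(N)$. It suffices to show that $U/\sqrt N$ has a nondegenerate centred normal limit. Write $U=\sum_Fc_FI_F$, where the sum is over triangles and wedges and $c_F\in\{3,-L_N\}$.

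**The variance converges.** Let $F$ be connected with $|F|\le5$, and let $1$ be one of its vertices. Fix the weights $w_i$ and the variables $Z_{ij}$, and multiply the half-angles relative to vertex $1$ by $n$. By (4), $n^{|F|-1}$ times the conditional probability of $F\subset\mathcal G$ converges to
$$\pi^{1-|F|}\operatorname{Leb}\big\{(x_i)_{i\ne1}:|x_i-x_j|<Z_{ij}w_iw_j\text{ for }ij\in F\big\},\qquad x_1=0.$$
By (3), the rescaled probability is at most $\prod_{ij\in S}Z_{ij}w_iw_j$ for a spanning tree $S$. This bound is integrable, so $N^{|F|-1}EI_F$ converges. Summing covariances over the finitely many types of intersecting pairs shows that $\operatorname{Var}U/N\to s_0^2<\infty$.

**The limit is positive.** Projecting $U$ onto sums of functions of the individual weights gives
$$\operatorname{Var}U\ge N\operatorname{Var}\big(E[U\mid X_1]\big).$$
Triangles through $1$, and wedges with endpoint $1$, have a spanning path starting at $1$. So (10) gives
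$$E[U\mid X_1=w]=\text{const}_N-L_N\mu(w)+O(w),$$
with the error uniform in $N$. By (9), for a large fixed $w_0$ and all large $N$, the values of this function on $[w_0,2w_0]$ are at least $1$ below its values on $[1,2]$. Both intervals have probability bounded away from zero. Hence $s_0>0$.

**Normality.** Fix $\omega>1$. Let $I_F^\omega$ be $I_F$ times the indicator that all weights in $F$ are at most $\omega$, and put $U_\omega=\sum_Fc_FI_F^\omega$. Applying (10) to intersecting pairs gives
$$\operatorname{Var}(U-U_\omega)\le CN\,E[W^4;W>\omega].\tag{12}$$

The joint cumulant of $I^\omega_{F_1},\dots,I^\omega_{F_j}$ vanishes unless $F=F_1\cup\dots\cup F_j$ is connected. It is a fixed linear combination, over partitions of $\{1,\dots,j\}$, of products of the joint moments of the blocks.

For each block, choose a spanning forest of the union of its graphs. If $F$ is connected, these forests together connect $F$, so they have at least $|F|-1$ edges in total. By (10), the joint cumulant is $O_{\omega,j}(N^{1-|F|})$. There are $O_j(N^{|F|})$ tuples with a union of this size, so the $j$th cumulant of $U_\omega$ is $O_{\omega,j}(N)$.

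Consequently, $U_\omega/\sqrt N$ has bounded variance, and its cumulants of order at least three tend to zero. The method of moments, applied along subsequences, gives
$$E\exp\Big(it\,\frac{U_\omega-EU_\omega}{\sqrt N}\Big)=\exp\Big(-\frac{t^2\operatorname{Var}U_\omega}{2N}\Big)+o(1).$$
Letting $\omega\to\infty$ and using (12), we obtain $U/\sqrt N\Rightarrow\mathcal N(0,s_0^2)$. This proves part 3 with $s=s_0(a-1)/(\gamma a)$, and completes the proofs of Theorems 1 and 2. ∎

## References

[1] D. Krioukov, F. Papadopoulos, M. Kitsak, A. Vahdat, M. Boguñá, *Hyperbolic geometry of complex networks*, Phys. Rev. E 82 (2010), 036106.

[2] E. Candellero, N. Fountoulakis, *Clustering and the hyperbolic geometry of complex networks*, arXiv:1309.0459.

[3] C. Hirsch, T. Owada, R. Tong, *Stable and Fréchet limit theorem for subgraph functionals in the hyperbolic random geometric graph*, arXiv:2601.12677.

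[4] T. Owada, D. Yogeshwaran, *Sub-tree counts on hyperbolic random geometric graphs*, arXiv:1802.06105.

[5] R. Michielan, C. Stegehuis, *Cliques in geometric inhomogeneous random graphs*, J. Complex Networks 10 (2022).

[6] J. van der Kolk, M. Á. Serrano, M. Boguñá, *An anomalous topological phase transition in spatial random graphs*, Commun. Phys. 5 (2022).

[7] X. Yao, *Cycle counts in a geometric random graph on the discrete circle*, arXiv:2612.12726.

[8] R. van der Hofstad, P. van der Hoorn, N. Litvak, C. Stegehuis, *Limit theorems for assortativity and clustering in null models for scale-free networks*, arXiv:1712.08097.

[9] N. Fountoulakis, *On the evolution of random graphs on spaces of negative curvature*, arXiv:1205.2923.

[10] P. J. Forrester, S. O. Warnaar, *The importance of the Selberg integral*, Bull. Amer. Math. Soc. 45 (2008), 489–534.

[11] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
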